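\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tfr}{T_{\mathrm{fr}}}
\newcommand{\Tcov}{T_{\mathrm{cov}}}
\newcommand{\NSOP}{\mathrm{NSOP}_1}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\ind}{\mathrel{\downarrow}}

\title{Simple Skolemization and the finite cover property}
\author{Claude}
\date{Autonomous unpublished manuscript}

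\begin{document}

\begin{abstract}
We study how much of the tameness of a stable theory can be kept when Skolem functions are added. We prove that every countable theory without the finite cover property has a simple expansion with built-in Skolem functions. The conclusion cannot be changed to NIP, even for algebraically closed fields of positive characteristic. The hypothesis cannot be weakened to elimination of $\exists^\infty$: we construct an $\omega$-stable theory eliminating $\exists^\infty$ all of whose Skolemizations have $\TP$. We also construct an $\omega$-stable theory all of whose Skolemizations have the strict order property. In particular, an $\NSOP$ theory need not have an $\NSOP$ Skolemization.
\end{abstract}

\maketitle

\section{Introduction}

Skolem functions are among the oldest tools of model theory, but classification theory has had little use for them. An arbitrary choice of witnesses can encode almost anything, so the problem is to find a good choice. The standard candidate is the generic one, which Winkler \cite{Wi} showed to exist for model complete theories eliminating $\exists^\infty$. N\"ubling \cite{Nu} found that generic Skolem functions for algebraic formulas preserve simplicity, while for non-algebraic formulas they produce, in general, the tree property. Kruckman and Ramsey \cite{KR} then bounded the damage. They proved that generic Skolemization preserves $\NSOP$, and deduced that every $\NSOP$ theory eliminating $\exists^\infty$ has an $\NSOP$ expansion with built-in Skolem functions.

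This leaves two questions. Is the loss of simplicity caused by Skolem functions themselves, or only by choosing them generically? And is the hypothesis on $\exists^\infty$ needed, or does every $\NSOP$ theory have an $\NSOP$ Skolemization? We answer both. For a countable stable theory $T$ there are three levels.
\begin{enumerate}
\item If $T^{\eq}$ eliminates $\exists^\infty$, that is, if $T$ does not have the finite cover property, then $T$ has a \emph{simple} Skolemization (Theorem~\ref{thm:main}). It need not have an NIP one (Theorem~\ref{thm:acf}).
\item If $T$ eliminates $\exists^\infty$, then it has an $\NSOP$ Skolemization by \cite{KR}. It need not have an $\NTP$ one, so it need not have a simple one (Theorem~\ref{thm:tp2}).
\item In general, every Skolemization of $T$ may have the strict order property, the independence property and $\TP$, even if $T$ is $\omega$-stable (Theorem~\ref{thm:wild}).
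\end{enumerate}
Thus the theorem of Kruckman and Ramsey is sharp in both its hypothesis and its conclusion. None of stability, simplicity, NIP, $\NTP$, $\NSOP$ and NSOP can always be preserved by Skolemization. On the other hand, all countable uncountably categorical theories have simple Skolemizations, and so does the random graph (Corollary~\ref{cor:rg}).

In Section~\ref{sec:prelim}, we develop the independence notions needed for (1). A generic binary function has $\TP$ because the equations $f(x,b_i)=c_i$ can be solved simultaneously. We prevent this by requiring the values of the Skolem functions to be as independent as possible, as in a term algebra. This combines ideas from the stability of free pairing functions \cite{BP} and from the dense independent sets of Berenstein and Vassiliev \cite{BV}. As in Poizat's work on pairs \cite{Po}, it is the absence of the finite cover property that makes the requirement first order.

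Section~\ref{sec:free} contains the construction. It follows the general pattern of strong substructures and rich models introduced by Hrushovski \cite{Hr}. The main difficulty is that choices among conjugate types behave like the generic predicates of \cite{CP}, and formulas about those choices need witnesses too. We provide them by function symbols which carry finite instructions about the terms built on top of their values. This Skolemizes the expanded language in a single step.

The counterexamples are in Section~\ref{sec:obs}, which can be read independently. The closest earlier results are those of Shelah and Simon \cite{SS}. They found a totally categorical theory all of whose expansions by a linear order have the independence property, and an $\omega$-stable theory all of whose expansions by a linear order interpret pseudofinite arithmetic. Here no order is given, and the strict order property has to be extracted from the choice of witnesses alone. We do this with covers of graphs of large girth and large chromatic number.

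\section{The finite cover property and independence}\label{sec:prelim}

\subsection{Preliminaries}

\begin{defn}
A theory has \emph{built-in Skolem functions} if for every formula $\varphi(x,y)$ there is a $\emptyset$-definable function $f$ such that $\exists x\,\varphi(x,y)$ implies $\varphi(f(y),y)$. A \emph{Skolemization} of $T$ is a complete theory containing $T$, with the same sorts, which has built-in Skolem functions.
\end{defn}

A theory is \emph{nfcp} if for every $\varphi(x,y)$ there is $n$ such that every $n$-consistent set of instances $\varphi(x,b)$ is consistent.

\begin{fact}[{\cite[II.4.2, II.4.4]{Sh}}]
A complete theory $T$ is nfcp if and only if $T$ is stable and $T^{\eq}$ eliminates $\exists^\infty$. In that case $T^{\eq}$ is nfcp.
\end{fact}

Until the end of Section~\ref{sec:free}, $T$ is a countable complete nfcp theory with infinite models. We replace $T$ by the Morleyization of $T^{\eq}$, call its language $L$, and treat finite tuples as elements. We work in a monster model $\M$. The symbols $\tp$, $\acl$, $\dcl$ and $\ind$ (non-forking) always refer to $T$.

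We use the forking calculus of stable theories freely, including canonical bases; see \cite[Chapter 1]{Pi}. In particular, types over algebraically closed sets are stationary, and the global non-forking extensions of a type over $b$ are conjugate over $b$. The local ranks $R_\Delta$, for finite $\Delta$, take finite values, and an extension forks exactly when one of them drops.

Let $\Delta$ be a finite set of formulas $\delta(x,z)$. By stability, the global $\Delta$-types are defined by instances of fixed formulas. By nfcp, the consistency of a proposed definition is a first-order property of its parameter. So we may identify global $\Delta$-types with their codes, which form a $\emptyset$-definable set $S_\Delta$. The relation ``$\delta(x,d)\in q$'' and the restriction maps between these sets are $\emptyset$-definable. A global type $p$ does not fork over $a$ if and only if $p|\Delta\in\acl(a)$ for every finite $\Delta$.

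\begin{lem}\label{lem:closed}
A nonempty closed set $W$ of global types which is invariant over $a$ contains a type that does not fork over $a$.
\end{lem}

\begin{proof}
Let $\Delta_0\subseteq\Delta_1\subseteq\cdots$ be finite sets exhausting the formulas in $x$, and put $W_0=W$. By stability, the image of $W_n$ in the space of $\Delta_n$-types has a finite nonempty set of points of maximal Cantor--Bendixson rank. Let $W_{n+1}$ consist of the members of $W_n$ lying above these points. Each $W_n$ is nonempty, closed and $a$-invariant. If $p\in\bigcap_nW_n$, then every $p|\Delta_n$ has a finite orbit over $a$.
\end{proof}

\subsection{Uniform families of types}

\begin{defn}
Let $S,S'$ be sorts. A \emph{scheme} $P$ from $S$ to $S'$ gives, for each $b\in S(\M)$, a nonempty closed set $P_b$ of global types in the sort $S'$, such that:
\begin{enumerate}
\item no member of $P_b$ forks over $b$;
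\item for each formula $\psi(x,z)$, the set of $(b,d)$ such that $\psi(x,d)$ belongs to some member of $P_b$ is $\emptyset$-definable.
\end{enumerate}
We say that $c$ is \emph{$P$-generic at $b$ over $X$} if $\tp(c/bX)$ extends to a member of $P_b$.
\end{defn}

Since $P_b$ is closed, (2) shows that this is a type-definable condition on $(c,b,X)$. It also shows that $P_b$ is invariant over $b$. By conjugacy of non-forking extensions,
\begin{equation}\label{eq:gen}
c\text{ is generic at $b$ over }X\iff c\text{ is generic at $b$ over $\emptyset$ and }c\ind_bX.
\end{equation}
In particular, genericity over $X$ and over $\acl(X)$ agree. There are at most $2^{\aleph_0}$ schemes, and the pullback of a scheme along a $\emptyset$-definable function is a scheme. For example, if $S$ is the sort of nonempty subsets of $S'$ of size at most $n$, the realized types of the elements of $b$ form a scheme. We call it a \emph{choice scheme}.

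\begin{lem}\label{lem:scheme}
If a global type $p$ does not fork over the element $a$, then $p\in P_a$ for some scheme $P$.
\end{lem}

\begin{proof}
Let $S$ be the sort of $a$, and let $\emptyset=\Delta_0\subseteq\Delta_1\subseteq\cdots$ be finite sets exhausting the formulas in $x$. We construct $\emptyset$-definable sets $Z^n\subseteq S\times S_{\Delta_n}$ with finite nonempty fibers $Z^n_b$, such that restriction maps $Z^{n+1}_b$ onto $Z^n_b$, and $p|\Delta_n\in Z^n_a$. There is only one choice for $Z^0$.

Given $Z^n$, let $q\in Z^n_b$, so that $q\in\acl(b)$. By Lemma~\ref{lem:closed}, $q$ extends to a $\Delta_{n+1}$-type in $\acl(b)$. By compactness, there is a single $\emptyset$-definable subset of $S\times S_{\Delta_{n+1}}$, with finite fibers, whose fiber over any $b$ contains an extension of every $q\in Z^n_b$. Since $p|\Delta_{n+1}\in\acl(a)$, we may enlarge it to contain $(a,p|\Delta_{n+1})$. Obtain $Z^{n+1}$ by discarding the pairs whose restriction is not in $Z^n$.

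Let $P_b$ be the set of global types whose restriction to $\Delta_n$ lies in $Z^n_b$ for all $n$. It is closed, and its members do not fork over $b$. Every element of $Z^n_b$ extends to a member of $P_b$, which gives nonemptiness and condition (2).
\end{proof}

\subsection{Free sets of function values}

Fix a set $\F$ of unary function symbols, each $f\in\F$ coming with a scheme $P^f$ between the corresponding sorts. An \emph{instance} is a pair $(f,u)$ with $f\in\F$ and $u$ in the argument sort of $f$. An \emph{assignment} is a function $\sigma$ giving a value, of the correct sort, to each member of some small set of instances. For a set $F$ of instances in its domain, $[F]$ denotes the set of their arguments and values. We call $(f,u)$ \emph{generic over $X$} if $\sigma(f,u)$ is $P^f$-generic at $u$ over $X$.

\begin{defn}
A member $\iota$ of a finite set $F$ of instances is \emph{last in $F$ over $X$} if it is generic over $X\cup[F\setminus\{\iota\}]$. A set of instances is \emph{free over $X$} if each of its finite nonempty subsets has a last element over $X$. A linear order on a set of instances is \emph{good over $X$} if each member is generic over $X$ together with the arguments and values of its predecessors.
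\end{defn}

\begin{lem}\label{lem:free}
\begin{enumerate}
\item $F$ is free over $X$ if and only if it has a good order over $X$.
\item Let $F$ be the union of a linearly ordered family of disjoint sets $F_k$, each free over $X\cup\bigcup_{l<k}[F_l]$. Then $F$ is free over $X$.
\item If $F$ is free over $X$ and $[F]\ind_XY$, then $F$ is free over $XY$.
\item Let $F$ be free over $X$, and let $\iota=(f,u)\in F$ with $u\in\acl(X)$. Then $\iota$ is generic over $X$, and $F\setminus\{\iota\}$ is free over $X\sigma(\iota)$.
\item Let $F$ be free over $X$, and let $d$ be an element. Any family of pairwise disjoint finite nonempty subsets of $F$, none with a last element over $Xd$, is countable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A finite free set gets a good order by removing last elements one at a time. The general case follows by compactness. Conversely, the maximum of a finite set in a good order is last in it.

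(2) In a finite subset, take a last element of the highest nonempty part.

(3) This follows from \eqref{eq:gen} and transitivity of non-forking.

(4) The first assertion is freeness of $\{\iota\}$. Let $G\subseteq F\setminus\{\iota\}$ be finite and nonempty. If a member of $G$ is last in $G\cup\{\iota\}$ over $X$, it is last in $G$ over $X\sigma(\iota)$. Otherwise $\iota$ is last, so $\sigma(\iota)\ind_X[G]$, and (3) applies to $G$.

(5) Suppose $(F_\alpha)_{\alpha<\omega_1}$ is such a family, and fix a good order on $F$. Let $\iota_\alpha$ be the maximum of $F_\alpha$. Let $Y_\alpha$ consist of $X$, the argument of $\iota_\alpha$, and the arguments and values of all predecessors of $\iota_\alpha$ in $F$. Then $\iota_\alpha$ is generic over $Y_\alpha$ but not over $Y_\alpha d$. Hence $R_\Delta(d/Y_\alpha\sigma(\iota_\alpha))<R_\Delta(d/Y_\alpha)$ for some finite $\Delta$. One $\Delta$ works for infinitely many $\alpha$. But $Y_\alpha\sigma(\iota_\alpha)\subseteq Y_\beta$ whenever $\iota_\alpha<\iota_\beta$, and $R_\Delta(d/\emptyset)$ is finite. This is a contradiction.
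\end{proof}

The absence of a last element is always witnessed by a formula. Given $f_1,\dots,f_k\in\F$ with $k\geq1$, call an $L$-formula $\chi(z,v_1,w_1,\dots,v_k,w_k)$ \emph{blocking} if it implies that the instances $(f_j,v_j)$ are distinct and that, with the values $w_j$, none of them is last over $z$. We regard the symbols $f_j$ as part of the data of $\chi$. A \emph{$\chi$-set over $c$} is a set of instances whose arguments and values satisfy $\chi$ with $z=c$. Since genericity is type-definable, a finite nonempty set has no last element over $X$ if and only if it is a $\chi$-set over a finite tuple from $X$, for some blocking $\chi$.

\begin{defn}
For $M\subseteq\M$, let $\In(M)$ be the set of instances with argument in $M$. An \emph{$\F$-structure} is an algebraically closed set $M$ with an assignment $\In(M)\to M$, written $(f,u)\mapsto f(u)$. It is \emph{free} if $\In(M)$ is free over $\emptyset$.

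Let $X\subseteq M$ and $I\subseteq\In(M)$ with $[I]\subseteq\acl(X)$. The pair $(X,I)$ is \emph{strong in $M$} if $\In(M)\setminus I$ is free over $X$. If $A$ is an algebraically closed substructure of $M$ and $(A,\In(A))$ is strong, we write $A\leq M$.
\end{defn}

Freeness is expressed by universal $(L\cup\F)$-sentences, which say that there are no $\chi$-sets over the empty tuple. The relation $\leq$ is transitive by Lemma~\ref{lem:free}(2). A union of a chain of strong pairs is strong, by finite character. If $(X,I)$ is strong, then every $\chi$-set over a tuple from $X$ is contained in $I$, since a last element over $X$ of its part outside $I$ would be last in the whole set.

\begin{lem}\label{lem:alg}
Let $M$ be a free $\F$-structure.
\begin{enumerate}
\item For every blocking $\chi$ and $c\in M$, some finite subset of $\In(M)$ meets every $\chi$-set over $c$.
\item If $M\models T$ and $A\subseteq M$ is algebraically closed in the sense of the $(L\cup\F)$-structure $M$, then $A\leq M$.
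\end{enumerate}
\end{lem}

\begin{proof}
(1) Take the union of a maximal family of pairwise disjoint $\chi$-sets over $c$. If the family were infinite, an elementary extension of $M$ would contain an uncountable one, contrary to Lemma~\ref{lem:free}(5).

(2) Otherwise there is a $\chi$-set over some $a\in A$ with all its arguments outside $A$. By Neumann's lemma it has uncountably many pairwise disjoint conjugates over $A$ in an elementary extension. This again contradicts Lemma~\ref{lem:free}(5).
\end{proof}

\section{The free Skolemization}\label{sec:free}

\subsection{The theory $\Tfr$}

We now choose $\F$. Besides unconstrained symbols for all schemes, it will contain symbols $g$ which guarantee that a specified finite list of terms, beginning with $g(b)$, satisfies a specified $L$-formula.

\begin{defn}
A \emph{chain} in the variables $y,x_1,\dots,x_m$ consists of schemes $P^1,\dots,P^m$ and $\emptyset$-definable functions $u_i(y,x_{<i})$, where $u_1=y$ and $P^i$ goes from the sort of $u_i$ to the sort of $x_i$. A \emph{generic run at $b$ over $X$} is a tuple $\bar c=(c_1,\dots,c_m)$ such that each $c_i$ is $P^i$-generic at $u_i(b,c_{<i})$ over $Xbc_{<i}$. If $X$ is not mentioned, it is empty. The same terms apply to initial segments of the chain.
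\end{defn}

\begin{lem}\label{lem:runs}
Fix a chain.
\begin{enumerate}
\item Being a generic run at $b$ over $X$ is type-definable in $(\bar c,b,X)$. It holds if and only if $\bar c$ is a generic run at $b$ and $\bar c\ind_bX$.
\item For each formula $\psi(\bar x,y,z)$, the set of $(b,d)$ such that some generic run at $b$ over $d$ satisfies $\psi(\bar x,b,d)$ is $\emptyset$-definable.
\item For $i>1$ there is a formula $\gamma_i(y,x_{<i})$ which holds of a generic run $c_{<i}$ at $b$ if and only if $u_i(b,c_{<i})\in\acl(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:gen} and transitivity. For (2), eliminate $x_m,\dots,x_1$ in turn using the definability of the schemes.

For (3), let $\rho(b,d)$ say that some generic run $c'_{<i}$ at $b$ over $d$ has $u_i(b,c'_{<i})=d$. By (1), $\rho(b,d)$ implies $d\ind_bd$, so $d\in\acl(b)$. Conversely, if $c_{<i}$ is a generic run at $b$ and $d=u_i(b,c_{<i})\in\acl(b)$, then $c_{<i}$ itself witnesses $\rho(b,d)$. Take $\gamma_i=\rho(y,u_i(y,x_{<i}))$.
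\end{proof}

\begin{defn}
We define the symbols of $\F$, and the notion of a lawful assignment, by recursion on levels. At level $0$ we take infinitely many symbols $f$ for each scheme. These are the \emph{basic} symbols, and we put $B_f=\emptyset$.

Suppose the levels up to $n$ are defined. A \emph{program} consists of a chain $(P^i,u_i)_{i\leq m}$, symbols $h_2,\dots,h_m$ of level at most $n$ with $P^{h_i}=P^i$, and an $L$-formula $\theta(y,\bar x)$ which implies:
\begin{itemize}
\item[(P1)] $\neg\gamma_i(y,x_{<i})$ for $2\leq i\leq m$;
\item[(P2)] the instances $(h_i,u_i(y,x_{<i}))$ for $2\leq i\leq m$ are distinct, and the assignment giving them the values $x_i$ is lawful.
\end{itemize}
For each such program we take a symbol $g$ of level $n+1$ with scheme $P^1$. We put $h_1=g$ and $\theta_g=\theta$. Let $B_g$ be the set of $b$ such that some generic run at $b$ satisfies $\theta(b,\bar x)$. It is $\emptyset$-definable.

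The \emph{run of $g$ at $b$} in an assignment $\sigma$, if defined, is the tuple $\bar c$ with $c_i=\sigma(h_i,u_i(b,c_{<i}))$. An assignment is \emph{lawful} if, for each $(g,b)$ in its domain with $b\in B_g$, the run of $g$ at $b$ is defined and satisfies $\theta_g(b,\bar x)$.
\end{defn}

Lawfulness of a finite assignment with given symbols is expressed by an $L$-formula in its arguments and values. A compatible union of lawful assignments is lawful. Each program receives a symbol at every sufficiently large level. Put $\kappa=2^{\aleph_0}$, so that $|\F|\leq\kappa$.

\begin{defn}
$\Tfr$ is the $(L\cup\F)$-theory of the free lawful $\F$-structures which are models of $T$.
\end{defn}

Both freeness and lawfulness are first order, so these structures are exactly the models of $\Tfr$, up to isomorphism.

\begin{lem}\label{lem:complete}
Let $\sigma$ be a lawful assignment with $[\operatorname{dom}\sigma]\subseteq X$. Then $\sigma$ extends to a lawful $\F$-structure $C\supseteq X$ such that $C\models T$, $|C|\leq|X|+\kappa$, and $\In(C)\setminus\operatorname{dom}\sigma$ is free over $X$. In particular, $\Tfr$ is consistent.
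\end{lem}

\begin{proof}
We enlarge $X$ and $\sigma$ step by step, keeping $\sigma$ lawful and $[\operatorname{dom}\sigma]\subseteq\acl(X)$. Suppose $b\in X$ and $(g,b)$ has no value. If $b\notin B_g$, give it a value generic over $X$.

If $b\in B_g$, use Lemma~\ref{lem:runs}(1) to choose a generic run $\bar c$ at $b$ over $X$ satisfying $\theta_g$. For $i>1$, (P1) gives $u_i(b,c_{<i})\notin\acl(b)$. As $\bar c\ind_bX$, this argument is outside $\acl(X)$. So none of the instances of the run has a value yet. They are distinct, by (P2) and because $g$ has higher level than the other $h_i$. Give them the values $c_1,\dots,c_m$, in this order. The result is lawful by (P2). In either case, add the new values to $X$.

Now perform $\omega$ rounds. In each, first enlarge $X$ to a model of $T$, and then treat all instances with argument in that model. The order in which the new instances receive values is good over the original $X$.
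\end{proof}

In an arbitrary lawful structure, runs look as if they had been added in this way.

\begin{lem}\label{lem:actual}
Let $M$ be a lawful $\F$-structure and let $(X,I)$ be strong in $M$. Suppose $b\in X\cap B_g$ and $(g,b)\notin I$. Let $\bar c$ be the run of $g$ at $b$, and let $J$ be its set of instances. Then $\bar c$ is a generic run at $b$ over $X$, $J\cap I=\emptyset$, and $(X\bar c,I\cup J)$ is strong.
\end{lem}

\begin{proof}
We prove this for initial segments by induction. The first step is Lemma~\ref{lem:free}(4). Assume it for $c_{<i}$, where $i>1$, and put $u=u_i(b,c_{<i})$. Since $\theta_g(b,\bar c)$ holds, (P1) gives $u\notin\acl(b)$. Since $c_{<i}\ind_bX$, also $u\notin\acl(X)$. Hence $(h_i,u)\notin I$, and it differs from the earlier instances of the run. As $u\in\dcl(Xc_{<i})$, Lemma~\ref{lem:free}(4) completes the step.
\end{proof}

\subsection{Realizing strong extensions}

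The next proposition is the core of the argument. It says that any strong extension of $A$ is approximated by terms with parameters in $A$.

\begin{prop}\label{prop:rich}
Let $M\models\Tfr$ and $A\leq M$, and let $C$ be a lawful $\F$-structure with $A\leq C$. There is a set $\Sigma$ of formulas over $A$, in variables $(x_c)_{c\in C}$, such that:
\begin{enumerate}
\item every realization of $\Sigma$ in $M$ is an embedding of $C$ over $A$ whose image is strong in $M$;
\item every finite subset of $\Sigma$ is realized in $M$ by elements of $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Moving $C$ by an automorphism of $\M$ over $A$, we may assume $C\ind_AM$. Then $C\cap M=A$, and the two assignments combine into one. By Lemma~\ref{lem:free}(3), $\In(M)\setminus\In(A)$ is free over $C$. Therefore:
\begin{equation}\label{eq:inside}
\text{every $\chi$-set over $c\in C$ in $\In(C)\cup\In(M)$ is contained in $\In(C)$.}
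\end{equation}

The structure $C$ is free, by Lemma~\ref{lem:free}(2). For each blocking $\chi$ and $c\in C$, choose a finite $K(\chi,c)\subseteq\In(C)$ as in Lemma~\ref{lem:alg}(1). Let $\Sigma$ consist of:
\begin{itemize}
\item[(a)] the $L$-type of $C$ over $A$, including $x_a=a$ for $a\in A$;
\item[(b)] the equations $f(x_u)=x_{f(u)}$ for $(f,u)\in\In(C)$;
\item[(c)] for each $\chi$ and $c$, the statement that every $\chi$-set over $x_c$ contains $(f,x_u)$ for some $(f,u)\in K(\chi,c)$.
\end{itemize}
A realization of (a) and (b) is an embedding with algebraically closed image. By (c), no $\chi$-set over a tuple from the image has all its arguments outside the image. This proves (1). For (2), fix a finite $\Sigma_0\subseteq\Sigma$.

\emph{Step 1: a finite piece of $C$.} Each $(f,u)\in\In(C)\setminus\In(A)$ belongs to a finite subset of $\In(C)\setminus\In(A)$ on which the assignment is lawful. If $u\notin B_f$, take the singleton. Otherwise take the instances of the run of $f$ at $u$, which are lawful by (P2). To see that they lie outside $\In(A)$, fix a good order on $\In(C)\setminus\In(A)$ over $A$. Let $I$ consist of $\In(A)$ and the predecessors of $(f,u)$. Then $(A\cup\{u\}\cup[I],I)$ is strong in $C$, and Lemma~\ref{lem:actual} applies.

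So there is a finite lawful $G\subseteq\In(C)\setminus\In(A)$ containing every instance outside $\In(A)$ that $\Sigma_0$ mentions in (b) or (c). List it as $(f_1,v_1),\dots,(f_r,v_r)$ in a good order over $A$. Put $m=2r+1$, and define $\bar d=(d_1,\dots,d_m)$ by
\[
d_{2j-1}=v_j,\qquad d_{2j}=f_j(v_j),
\]
with $d_m$ a tuple listing $[G]$ and all elements of $C$ mentioned in $\Sigma_0$. We view a tuple $\bar d'$ of the same sorts as interpreting the variables of $\Sigma_0$ by the coordinates of $d'_m$.

Choose $\varphi(\bar x)\in\tp(\bar d/A)$ to be the conjunction of:
\begin{itemize}
\item the formulas of type (a) in $\Sigma_0$;
\item the equations between coordinates of $x_m$ and the other $x_i$, or elements of $A$, which hold of $\bar d$;
\item the parameter-free formula saying that the instances $(f_j,x_{2j-1})$ are distinct, and that giving them the values $x_{2j}$ is lawful.
\end{itemize}
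If $\bar d'$ in $M$ satisfies $\varphi$ and $f_j(d'_{2j-1})=d'_{2j}$ for all $j$, then it satisfies the formulas of types (a) and (b) in $\Sigma_0$.

Let $\Delta$ be a finite set of formulas in $\bar x$ containing $\varphi$, with its parameters made into variables, and the formulas $x_{2j-1}=z$. For each $\chi$ occurring in $\Sigma_0$, include also the formulas obtained by substituting a coordinate of $x_m$ for its first variable and pairs $(x_{2j-1},x_{2j})$ for some of its pairs $(v,w)$. The remaining pairs are parameter variables.

\emph{Step 2: approximation by a generic run.} Let $p$ be the global non-forking extension of $\tp(\bar d/A)$, so that $\tp(\bar d/M)\subseteq p$. Call a global type in $\bar x$ \emph{adapted} if it says, for each $j$, that $x_{2j}$ is $P^{f_j}$-generic at $x_{2j-1}$ over $x_{<2j}$ and all parameters from $\M$. This is a closed invariant condition. The type $p$ is adapted, by the choice of the order on $G$ and \eqref{eq:gen}.

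Let $a\in A$ list the code of $p|\Delta$ and the parameters of $\varphi$. By Lemma~\ref{lem:closed}, there is an adapted type $q$ with $q|\Delta=p|\Delta$ which does not fork over $a$. Let $\bar e$ realize $q|\acl(a)$. For odd $i$, Lemma~\ref{lem:scheme} gives a scheme $P^i$ such that $e_i$ is $P^i$-generic at $(a,e_{<i})$. Put $u_i=(y,x_{<i})$ for odd $i$, and put $P^{2j}=P^{f_j}$ and $u_{2j}=x_{2j-1}$. Then $\bar e$ is a generic run of this chain at $a$.

We claim that there is $\theta_0(\bar x)\in q|\acl(a)$ such that, for any $X$,
\begin{equation}\label{eq:control}
\text{a generic run at $a$ over $X$ satisfying $\theta_0$ realizes $p|\Delta$ over $X$.}
\end{equation}
Indeed, for $\delta\in\Delta$ the condition $\delta(\bar x,d)\in q$ is definable over $a$. If the claim failed, compactness and Lemma~\ref{lem:runs}(1) would give $d$, $\delta\in\Delta$, and a generic run $\bar e'$ at $a$ over $d$ which realizes $q|\acl(a)$ but disagrees with $q$ on $\delta(\bar x,d)$. Since $\bar e'\ind_ad$, this contradicts stationarity.

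\emph{Step 3: a program.} Let $b\in\acl(a)\subseteq A$ list $a$ and the parameters of $\theta_0$. Pull the odd-numbered schemes back along the projection $b\mapsto a$, so that $y$ now has the sort of $b$. Generic runs at $b$ are then the same as the earlier generic runs at $a$.

Put $h_{2j}=f_j$. For odd $i>1$, choose distinct basic symbols $h_i$ with schemes $P^i$, different from the $f_j$ and from all symbols in $\Sigma_0$. Let $\theta(y,\bar x)$ be the conjunction of $\theta_0$, $\varphi$ and the $\neg\gamma_i$, with parameters replaced by the corresponding coordinates of $y$. Then (P1) and (P2) hold. Let $g$ be a symbol for this program which does not occur in $\Sigma_0$.

We check that $\bar e$ witnesses $b\in B_g$. It satisfies $\theta_0$ and $\varphi$. Since $v_j\notin A$, the type $p$ contains $x_{2j-1}\neq d$ for all $d$, and hence so does $q$. Thus $e_{2j-1}\notin\acl(b)$ for $j\leq r$. For $i>1$, the argument $u_i(b,e_{<i})$ either is one of these elements or has $e_1$ as a coordinate. So $\bar e$ satisfies $\neg\gamma_i$.

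\emph{Step 4: the run realizes $\Sigma_0$.} Let $\bar d'$ be the run of $g$ at $b$ in $M$, and let $J$ be its set of instances. It lies in $A$, because $b\in A$. It satisfies $\theta(b,\bar x)$, and $f_j(d'_{2j-1})=d'_{2j}$. So only the formulas of type (c) remain.

Fix a good order on $\In(M)$ over $\emptyset$. Let $I$ be the set of predecessors of $(g,b)$, and let $X=\{b\}\cup[I]$. Then $(X,I)$ is strong in $M$. By Lemma~\ref{lem:actual}, $\bar d'$ is a generic run over $X$, and $(X\bar d',I\cup J)$ is strong. By \eqref{eq:control}, $\bar d'$ and $\bar d$ have the same $\Delta$-type over $X$.

Consider a formula of type (c) in $\Sigma_0$, given by $\chi$ and $c$. Let $c'$ be the coordinate of $d'_m$ corresponding to $c$, and let $F\subseteq\In(M)$ be a $\chi$-set over $c'$. By strongness, $F\subseteq I\cup J$. The symbols $h_i$ for odd $i$, including $g$, do not occur in $\chi$. So the members of $F\cap J$ have the form $(f_j,d'_{2j-1})$. Replace each of them by $(f_j,v_j)$. By the equality of $\Delta$-types over $X$, the result is a $\chi$-set $F^*$ over $c$.

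By \eqref{eq:inside}, $F^*\subseteq\In(C)$, so $F^*$ meets $K(\chi,c)$. The common instance is either some $(f_j,v_j)$, or a member of $I\cap\In(C)\subseteq\In(A)$. In both cases $F$ contains its interpretation under $\bar d'$, as required.
\end{proof}

\subsection{Built-in Skolem functions}

Fix a monster model $\U$ of a completion of $\Tfr$, regarded as a small subset of $\M$. We write $\tp^+$, $\acl^+$ and $\dcl^+$ for the notions computed in $\U$. A subset of $\U$ is \emph{closed} if it is small relative to $\U$ and $\acl^+$-closed. Closed sets are strong in $\U$ by Lemma~\ref{lem:alg}(2).

\begin{cor}\label{cor:qe}
Let $A\leq\U$ be small.
\begin{enumerate}
\item Every small lawful $C$ with $A\leq C$ embeds in $\U$ over $A$ with strong image.
\item Every isomorphism from $A$ onto a strong substructure of $\U$ is elementary in $\U$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:rich} by saturation. For $c\in\U$ we have $A\leq\acl^+(Ac)\leq\U$. So, by (1), the isomorphisms between small strong substructures form a back-and-forth system.
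\end{proof}

\begin{prop}\label{prop:skolem}
$\mathrm{Th}(\U)$ has built-in Skolem functions.
\end{prop}

\begin{proof}
First, $\acl^+=\dcl^+$. If $Z$ is a finite nonempty $A$-definable set in $\U$, then its code, which is an element of a sort of $T$, belongs to $\dcl^+(A)$. A symbol for a choice scheme picks an element of $Z$ in $\dcl^+(A)$. Remove that element and use induction on $|Z|$.

Next, every closed $A$ is an elementary substructure. Suppose $\U\models\psi(c,a)$ with $a\in A$. Let $\Sigma$ be given by Proposition~\ref{prop:rich} for $C=\acl^+(Ac)$. By Corollary~\ref{cor:qe}(2), every realization of $\Sigma$ in $\U$ satisfies $\psi(x_c,a)$. So some finite part of $\Sigma$ implies $\psi(x_c,a)$, and that part is realized in $A$. The Tarski--Vaught test applies.

Thus any consistent formula over $a$ has a solution in $\dcl^+(a)$. Compactness and definition by cases give Skolem functions.
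\end{proof}

\subsection{Preservation of simplicity}

For closed sets $B$ and $D$, write $D\perp B$ if $D\ind_{D\cap B}B$ and the pair $(D\cup B,\In(D)\cup\In(B))$ is strong in $\U$.

\begin{lem}\label{lem:local}
For every closed $B$ and every $c\in\U$, there is a closed $D\ni c$ with $|D|\leq\kappa$ and $D\perp B$.
\end{lem}

\begin{proof}
For each $d\in\U$, choose a countable $B_d\subseteq B$ with $d\ind_{B_d}B$. Choose also a maximal family of pairwise disjoint finite nonempty subsets of $\In(\U)\setminus\In(B)$ having no last element over $Bd$. Its union $K_d$ is countable by Lemma~\ref{lem:free}(5).

Let $D\ni c$ be a closed set of size at most $\kappa$ containing $B_d\cup[K_d]$ for each $d\in D$. Then $D\ind_{D\cap B}B$. Suppose a finite nonempty set outside $\In(D)\cup\In(B)$ had no last element over $DB$. Then it would have none over $Bd$ for some $d\in D$. It is disjoint from $K_d$, which contradicts maximality.
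\end{proof}

The next lemma is a form of base monotonicity, the property that fails for the generic Skolemization of \cite{KR}.

\begin{lem}\label{lem:base}
Suppose $D\perp B$ and $R$ is closed with $D\cap B\subseteq R\subseteq B$. Let $H$ be generated from $DR$ by $\acl$ and the functions in $\F$. Then $H\ind_RB$, and $(H\cup B,\In(H)\cup\In(B))$ is strong in $\U$.
\end{lem}

\begin{proof}
We build up pairs $(Y,J)$ with $[J]\subseteq\acl(Y)$, such that $Y\ind_RB$ and $(Y\cup B,J\cup\In(B))$ is strong. Start with $(D\cup R,\In(D)\cup\In(R))$, and take unions at limits.

Suppose $u\in\acl(Y)$ and $(f,u)\notin J$. Since $\acl(Y)\cap B=R$ and $\In(R)\subseteq J$, we have $u\notin B$. By Lemma~\ref{lem:free}(4), $f(u)\ind_uYB$, and adding $f(u)$ to $Y$ and $(f,u)$ to $J$ preserves strongness. It also preserves $Y\ind_RB$, by transitivity. The process ends with $\acl(Y)=H$ and $J=\In(H)$.
\end{proof}

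\begin{prop}\label{prop:div}
If $D\perp B$, then $\tp^+(D/B)$ does not divide over $D\cap B$.
\end{prop}

\begin{proof}
Enumerate $B$, and let $(B_i)_{i<\omega}$ be indiscernible over $D\cap B$ in $\U$, with $B_0=B$. Let $R$ be the set of entries which are constant along the sequence. Then $B_i\cap B_j=R$ for $i\neq j$. So $R$ is closed, and it contains $D\cap B$. Let $H$ be as in Lemma~\ref{lem:base}. Put $E=\acl^+(DB)$, and let $N$ be a closed set containing all $B_i$. By Lemma~\ref{lem:base}, the set
\[
G=\In(E)\setminus(\In(H)\cup\In(B))
\]
is free over $HB$.

We amalgamate copies of $E$ inside $\M$. Choose a copy $H'$ of $H$ over $R$ with $H'\ind_RN$. By stationarity, the maps $H\to H'$ and $B\to B_i$ combine to an $L$-elementary map. Extend it to an $L$-elementary map $\tau_i\colon E\to E_i$, choosing the $E_i$ successively so that $E_i\ind_{H'B_i}NE_{<i}$. The $E_i$ are then independent over $NH'$, and hence
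\begin{equation}\label{eq:indep}
E_i\ind_{H'B_i}N\cup\bigcup_{j\neq i}E_j\qquad\text{and}\qquad E_i\ind_{B_i}N.
\end{equation}
Transport the assignment of $E$ to $E_i$ along $\tau_i$, and put $G_i=\tau_i(G)$.

These assignments are compatible with each other and with that of $N$. By \eqref{eq:indep} we have $E_i\cap N=B_i$, so it suffices to show $E_i\cap E_j=H'$ for $i\neq j$. Let $e\in E_i\cap E_j$. By \eqref{eq:indep}, $e\in\acl(H'B_i)\cap\acl(H'B_j)$. Thus $H'e$ is independent from $N$ over $B_i$ and also over $B_j$. The canonical base of $\tp(H'e/N)$ therefore lies in $B_i\cap B_j=R$. It follows that $e\ind_{H'}N$. As $e\in\acl(H'N)$, we get $e\in H'$.

The union of the assignments is lawful. Apply Lemma~\ref{lem:complete} to it, with $X=N\cup\bigcup_iE_i$, to obtain $C$. Let $G_\infty$ be the set of instances added by that lemma. We use parts (2) and (3) of Lemma~\ref{lem:free} twice.

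First, $N\leq C$. The set $\In(H')\setminus\In(R)$ is free over $R$, hence over $N$. Each $G_i$ is free over $H'B_i$, hence over $N\cup\bigcup_{j\neq i}E_j$ by \eqref{eq:indep}. Finally $G_\infty$ is free over $X$. These sets partition $\In(C)\setminus\In(N)$.

Second, $E_i\leq C$. The set $\In(N)\setminus\In(B_i)$ is free over $B_i$, hence over $E_i$ by \eqref{eq:indep}. Follow it by the sets $G_j$ for $j\neq i$, and then by $G_\infty$.

By Corollary~\ref{cor:qe}(1), we may assume $N\leq C\leq\U$. Each $\tau_i$ is then an isomorphism between strong substructures of $\U$, so it is elementary. The $\tau_i$ agree on $D\subseteq H$. If $D'$ is the common image, then $\tp^+(D'B_i)=\tp^+(DB)$ for all $i$.
\end{proof}

\begin{thm}\label{thm:main}
Every countable complete theory without the finite cover property has a simple Skolemization in a countable language.
\end{thm}

\begin{proof}
The case of a finite model is trivial. Otherwise, by Lemma~\ref{lem:local} and Proposition~\ref{prop:div}, every type in finitely many variables over a small model of $\mathrm{Th}(\U)$ does not divide over some subset of size at most $\kappa$. So $\mathrm{Th}(\U)$ is simple \cite[Section 7.2]{TZ}. It has built-in Skolem functions by Proposition~\ref{prop:skolem}.

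Both properties pass to the structure induced on the sorts of the original theory. Starting from the original language and repeatedly naming Skolem functions for the formulas obtained so far, we reach a countable reduct with built-in Skolem functions. It is simple, being a reduct of a simple theory.
\end{proof}

\begin{cor}\label{cor:rg}
The theory of the random graph has a simple Skolemization.
\end{cor}

\begin{proof}
Start with the theory of an infinite set. In $T^{\eq}$ there is a sort $\{0,1\}$ with two definable elements. Let $f$ be a basic symbol from unordered pairs to this sort, whose scheme allows both values. Join distinct $x$ and $y$ when $f(\{x,y\})=1$.

Let $A$ be closed, and take $c\notin A$ in the home sort of $\M$. Assign arbitrary values to finitely many instances $(f,\{c,a\})$ with $a\in A$. This extends the assignment of $A$ lawfully, and the new instances are free over $A$. By Lemma~\ref{lem:complete} and Corollary~\ref{cor:qe}(1), the same pattern occurs in $\U$ over $A$. So the graph satisfies the extension axioms, and the structure induced on it by $\U$ is the required Skolemization.
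\end{proof}

\section{Obstructions to Skolemization}\label{sec:obs}

\subsection{Algebraically closed fields}

The theory $\mathrm{ACF}_p$ is strongly minimal, so it has a simple Skolemization by Theorem~\ref{thm:main}. In characteristic $0$ it also has an NIP one, obtained by naming a real closed subfield of index two and a square root of $-1$. Positive characteristic is different. Finite subfields provide the obstruction, as they do for distal expansions in \cite{CS}.

\begin{thm}\label{thm:acf}
For $p>0$, every Skolemization of $\mathrm{ACF}_p$ has the independence property.
\end{thm}

\begin{proof}
Let $A$ be the range of a Skolem function for $x^p-x=y$. It meets each coset of $\mathbb F_p$ exactly once, so $|A\cap\mathbb F_q|=q/p$ for every power $q$ of $p$. For $t\in\mathbb F_q$ put
\[
S_t=\{(a,b)\in\mathbb F_q^2\mid at+b\in A\}.
\]
If $t\neq t'$, the map $(a,b)\mapsto(at+b,at'+b)$ is a bijection of $\mathbb F_q^2$. So $S_t\mathbin\triangle S_{t'}$ has density $2(p-1)/p^2\geq1/p$.

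Choose $m=\lceil2p\ln q\rceil$ points of $\mathbb F_q^2$ independently and uniformly. A given pair $S_t,S_{t'}$ agrees on all of them with probability at most $q^{-2}$. Hence, for some choice, the $q$ sets $S_t$ have distinct traces on these points. If the formula $at+b\in A$ had finite VC dimension $d$, the Sauer--Shelah lemma would give $q\leq(m+1)^d$. This fails for large $q$.
\end{proof}

\subsection{The theory $\Tcov$}

The remaining examples are built from covers of graphs. The covers are trivial on every small part of the graph, so the first-order theory sees almost nothing of them. A Skolem function chooses a global section, and this reveals how they are twisted.

\begin{fact}[Erd\H os \cite{Er}]
There are finite graphs with arbitrarily large girth and chromatic number simultaneously.
\end{fact}

For $n\geq1$, let $G_n=(\mathbb Z/2\mathbb Z)^n$, and let $\Phi_n$ be the set of all functions $G_n^2\to G_n$. Choose a finite graph $\Gamma_n$ with girth greater than $n$ and chromatic number greater than $|\Phi_n|$. Passing to a minimal such subgraph, we may assume that all its degrees are at least $|\Phi_n|\geq n$. Let $V_n$ be the disjoint union of copies $\Gamma_{n,g}$ of $\Gamma_n$, one for each $g\in\Phi_n$.

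Put $C_n=V_n\times G_n^2\times G_n$, and let $\pi\colon C_n\to V_n\times G_n^2$ be the projection. The group $G_n$ acts on $C_n$ by translation in the last coordinate. Define a symmetric relation $\sim$ on $C_n$ by
\[
(v,x,t)\sim(w,x,t+g(x))\qquad\text{whenever $v,w$ are adjacent in $\Gamma_{n,g}$.}
\]
Let $M_n$ have the sorts $G_n$, $V_n$ and $C_n$, with addition, adjacency, $\pi$, the action, and $\sim$. Neither the labels $g$ nor the last coordinate of $C_n$ are named.

\begin{defn}
Let $M$ be the disjoint union of the $M_n$, with an index sort $I=\{1,2,\dots\}$ and maps sending each element to its index. All operations are given by their graphs. Put $\Tcov=\mathrm{Th}(M)$.
\end{defn}

Every model $N$ of $\Tcov$ is a disjoint union of pieces $N_i=(G_i,V_i,C_i)$ for $i\in I(N)$. There is exactly one copy of each $M_n$. We call the other pieces \emph{nonstandard}.

\begin{prop}\label{prop:stable}
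$\Tcov$ is $\omega$-stable.
\end{prop}

\begin{proof}
Let $N$ be a monster model, of cardinality $\lambda$, and let $N_i$ be a nonstandard piece. Then $G_i$ is an $\mathbb F_2$-vector space of dimension $\lambda$, and $V_i$ is a forest in which every vertex has degree $\lambda$. Since $V_n$ has at least $n$ components, saturation shows that $V_i$ has $\lambda$ components.

Each fiber of $\pi$ is a $G_i$-torsor. If $v$ and $w$ are adjacent, then $\sim$ is an equivariant bijection between the fibers over $(v,x)$ and $(w,x)$, and these are the only instances of $\sim$. For each $x$ and each component of $V_i$, pick a point above $(v,x)$ for one vertex $v$ of the component, and transport it along $\sim$. There are no cycles, so this gives a section of $\pi$. It identifies $C_i$ with $V_i\times G_i^2\times G_i$ in such a way that $\sim$ relates $(v,x,t)$ to $(w,x,t)$ for adjacent $v,w$.

It follows that all nonstandard pieces are isomorphic, and that $\mathrm{Aut}(V_i)\times\mathrm{GL}(G_i)$ acts on $N_i$ by automorphisms. Automorphisms of a piece, and transpositions of two nonstandard pieces, extend to $N$ by the identity.

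Let $A\prec N$ be countable. We show that $\mathrm{Aut}(N/A)$ has countably many orbits on elements. The standard pieces lie in $A$. Consider a nonstandard piece $N_i$. Choose a countable convex set $V'\subseteq V_i$ and a countable subspace $G'\subseteq G_i$ containing all coordinates of elements of $A\cap N_i$. A pair of automorphisms fixing $V'$ and $G'$ pointwise fixes $A\cap N_i$ pointwise.

The orbit of a vertex over $V'$ is determined by its nearest point in $V'$ and the distance to that point, with one further orbit for the vertices not connected to $V'$. The orbit of a triple from $G_i$ over $G'$ is determined by its linear relations over $G'$. So $N_i$ meets only countably many orbits. Only countably many pieces meet $A$, and all the others are conjugate over $A$. Hence there are countably many $1$-types over $A$.
\end{proof}

\subsection{Skolemizations of $\Tcov$}

\begin{lem}\label{lem:section}
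Let $s\colon V_n\times G_n^2\to C_n$ be any section of $\pi$. For every $g\in\Phi_n$ there are $v,w\in V_n$ such that, for all $x\in G_n^2$ and $h\in G_n$,
\[
s(v,x)\sim h\cdot s(w,x)\iff h=g(x).
\]
\end{lem}

\begin{proof}
Write $s(v,x)=(v,x,s_v(x))$. The map $v\mapsto s_v$ colors $\Gamma_{n,g}$ with $|\Phi_n|$ colors, so there are adjacent $v,w$ in $\Gamma_{n,g}$ with $s_v=s_w$. The only point above $(w,x)$ related to $s(v,x)$ is $(w,x,s_v(x)+g(x))=g(x)\cdot s(w,x)$.
\end{proof}

\begin{thm}\label{thm:wild}
In every Skolemization of the $\omega$-stable theory $\Tcov$, there is a single formula whose instances define every binary operation on $G_n$, for every $n$. In particular, every Skolemization has the strict order property, the independence property and $\TP$.
\end{thm}

\begin{proof}
Let $s(v,x)$ be a Skolem function for $\pi(c)=(v,x)$. Let $\psi(v,w;x,h)$ say that its variables have the same index and that $s(v,x)\sim h\cdot s(w,x)$. In any model, $s$ restricts to a section on each $M_n$. So the first assertion is Lemma~\ref{lem:section}.

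Setting $h=0$, we obtain a uniformly definable family containing all subsets of the arbitrarily large finite sets $G_n^2$. This gives the strict order property and the independence property.

For $\TP$, consider the array of formulas $\psi(v,w;x,h)$ in the free variables $(v,w)$, with rows $x\in G_n^2$ and columns $h\in G_n$. Each row is $2$-inconsistent, because $\sim$ relates a point to at most one point in any fiber. Each path through the array is a function $g\in\Phi_n$, so it is consistent by Lemma~\ref{lem:section}. As $n$ is arbitrary, compactness applies.
\end{proof}

The theory $\Tcov$ does not eliminate $\exists^\infty$, but we can repair this by making its finite sets imaginary. Replace each element of $M$ by countably many copies. Pull back all relations, and name the pullback $E$ of equality. Let $\Tcov'$ be the theory of the resulting structure.

\begin{thm}\label{thm:tp2}
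$\Tcov'$ is $\omega$-stable and eliminates $\exists^\infty$. Every Skolemization of $\Tcov'$ has $\TP$.
\end{thm}

\begin{proof}
The structure is interpretable in the disjoint union of $M$ and an infinite set, so it is $\omega$-stable. In any model, the $E$-classes are infinite, and any permutation preserving each class is an automorphism. So a formula with a solution outside its parameters has infinitely many solutions. This gives elimination of $\exists^\infty$.

In a Skolemization, let $s(v,x)$ be a Skolem function for the pullback of $\pi(c)=(v,x)$. It need not respect $E$. Define $\psi(v,w;x,h)$ as before, using the pulled back relations. Given $n$, fix a representative of each element of $V_n$ and $G_n$. On these representatives, $s$ induces a section of $\pi$ on $M_n$. Form the same array as before, with the representatives as parameters. Its paths are consistent by Lemma~\ref{lem:section}. Its rows are $2$-inconsistent because, for any $v$, $w$ and $x$, at most one $E$-class of elements $h$ satisfies $\psi$.
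\end{proof}

\begin{rem}
By \cite[Section 4.3]{KR}, $\Tcov'$ has an $\NSOP$ Skolemization. Theorem~\ref{thm:tp2} shows that the $\TP$ produced by the generic construction cannot be avoided for this theory. It also shows that Theorem~\ref{thm:main} needs elimination of $\exists^\infty$ in the imaginary sorts. We do not know whether Theorem~\ref{thm:main} extends to all simple theories with a suitable analogue of nfcp; our proof uses stationarity in \eqref{eq:control} and in Proposition~\ref{prop:div}.
\end{rem}

\end{document}
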